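\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{asst}{Assumption}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\Ev}[1]{\E \left( #1 \right)}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\TN}{\mathbb{T}_{N}^{d}}
\def\e{\mathrm e}
\def\im{\mathrm i}
\def\di{\mathrm d}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\tr{\operatorname{tr}}
\def\Re{\operatorname{Re}}

\title[Diffusion in a fluctuating periodic potential]{A short proof of diffusion for wave packets in a fluctuating periodic potential}
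\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Hamza, Kang and Schenker that a lattice wave packet in a periodic potential with Markov fluctuations spreads as a superposition of diffusions. An explicit approximate eigenvector replaces the spectral analysis, and the Markov generator need not be sectorial. The original statement tacitly requires two conditions on the hopping. We show that they are necessary and sufficient, and we obtain the asymptotics also when they fail.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

A random potential that keeps changing in time destroys the coherence of a wave, and on a lattice one expects the wave to spread diffusively as a result. For white noise this was shown by Ovchinnikov and Erikhman \cite{OE}. For potentials driven by a Markov process, Pillet \cite{Pillet} found a Feynman--Kac formula for the mean density matrix, from which Tcheremchantsev \cite{Tch} derived diffusive moment bounds up to logarithms. Kang and Schenker \cite{KS} then proved convergence to a heat equation. Their work has since been extended to all moments \cite{MS} and to models with an additional static potential, either random \cite{Sch} or periodic \cite{STZ}.

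The equation studied in \cite{KS} is
\begin{equation}\label{eq:SE}
\im \partial_t \psi_t(x) \ = \ \sum_{y} h(x-y)\psi_t(y) + v_x(\omega(t))\psi_t(x), \qquad \psi_0\in\ell^2(\Z^d),
\end{equation}
with $\omega(t)$ a stationary Markov process. The hypotheses of \cite{KS,MS,Sch,STZ} exclude the case in which the fluctuating potential is itself periodic, $v_{x+Ny}=v_x$. That case was treated by Hamza, Kang and Schenker \cite{HKS}. The quasi-momentum $\vp\in\TN=[0,2\pi/N)^d$ is then conserved, and their theorem states that
\begin{equation}\label{eq:intro}
\lim_{\tau\to\infty}\sum_x \e^{-\im \vk\cdot x/\sqrt\tau}\,\Ev{\abs{\psi_{\tau t}(x)}^2}
\ = \ \int_{\TN}\e^{-t\,\vk\cdot D(\vp)\vk}\,m(\vp)\,\di\vp ,
\end{equation}
where $m$ is the quasi-momentum density of $\psi_0$ and $D(\vp)$ is continuous and positive definite.

The proof in \cite{HKS} is a spectral analysis of the non-normal generator in Pillet's formula. It establishes a spectral gap uniform in $\vp$ by Schur complements, isolates the lowest eigenvalue by a Riesz projection, and expands that eigenvalue to second order. The rest of the spectrum is controlled by a semigroup estimate from \cite{KS}, which relies on sectoriality.

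The purpose of this note is to prove the theorem without these steps. At fixed quasi-momentum the evolution is a finite random unitary matrix $U_\vp(t)$, and \eqref{eq:intro} reduces to the estimate
\begin{equation}\label{eq:introecho}
\Ev{U_\vp(t)^\dagger U_\vq(t)} \ = \ \e^{-\lambda(\vp,\vq) t}I+O(\abs{\vp-\vq}).
\end{equation}
To prove it, we add two correction terms to the identity matrix $I$ and check by multiplication that the result is an eigenvector of the averaged evolution up to an error $O(\abs{\vp-\vq}^3)$. Unitarity then gives \eqref{eq:introecho}, uniformly in $t$. The correction terms exist by the Fredholm alternative.

This device is the perturbed test function method of Kurtz \cite{Kurtz} and of Papanicolaou, Stroock and Varadhan \cite{PSV}. Correctors have also been used to prove central limit theorems for open quantum walks \cite{AGS,Bri}. From \cite{KS,HKS} we take the reduction by translation covariance and the splitting into non-random and mean zero parts, through which the non-degeneracy of the potential enters. The closest results in discrete time concern quantum walks with Markov coins \cite{AVWW,HJ}. They are proved by spectral methods, and they exhibit a drift as well as diffusion.

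A drift can occur for \eqref{eq:SE} too, and the statement in \cite{HKS} needs a correction for this and one other reason. As an example, let the potential on one period cell consist of independent signs, each flipping at rate one. With nearest neighbor hopping and $N\ge3$, the theorem holds as stated. For $N=2$, \eqref{eq:intro} holds but $D(0)=0$. If hops by a full period are added, the motion is ballistic and \eqref{eq:intro} fails. Theorem \ref{thm:main} below covers every model admitted in \cite{HKS}, and it gives the conclusion stated there in every case in which that conclusion is true.

\section{Statement of the main result: Diffusion at each quasi-momentum}

\subsection{Assumptions}
We work in the setting of \cite{HKS}.

\begin{asst}\label{a:markov}
The Markov process $\omega(t)$ has right continuous paths in a topological space $\Omega$ and is started from an invariant Borel probability measure $\mu$. The group $\Z^d$ acts on $\Omega$ by $\mu$-preserving maps $\sigma_x$, each of which preserves the law of the paths.
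\end{asst}

We write $\E$ for the average over paths. Time integrals along the path are understood, as usual, with $\omega(\cdot)$ progressively measurable. (For metrizable $\Omega$ this follows from right continuity.) As in \cite{HKS}, $S_tf(\alpha)=\E(f(\omega(0))\,|\,\omega(t)=\alpha)$ is a strongly continuous contraction semigroup on $L^2(\Omega)$, written $S_t=\e^{-tB}$. Its adjoint is the transition semigroup,
\[
\e^{-tB^\dagger}f(\alpha) \ = \ \E(f(\omega(t))\,|\,\omega(0)=\alpha).
\]

\begin{asst}\label{a:gap}
For some $T>0$ and all $f\in\cu D(B)$,
\begin{equation}\label{eq:gap}
\Re\ip{f,Bf}_{L^2(\Omega)} \ \ge \ \frac1T\Big\Vert f-\int f\,\di\mu\Big\Vert^2_{L^2(\Omega)} .
\end{equation}
\end{asst}

Thus $S_t$ has norm at most $\e^{-t/T}$ on the mean zero functions. The same is then true of $S_t^\dagger$, and differentiation at $t=0$ shows that \eqref{eq:gap} holds for $B^\dagger$ as well.

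\begin{asst}\label{a:model}
We have $v_x=v_0\circ\sigma_x$ for a bounded Borel function $v_0:\Omega\to\R$. The hopping kernel obeys $h(-x)=h(x)^*$ and $\sum_x\abs{x}^2\abs{h(x)}<\infty$.
\end{asst}

\begin{asst}\label{a:period}
For some integer $N>1$, the subgroup $N\Z^d$ acts trivially on $\Omega$, and $\norm{v_x-v_0}_\infty>0$ whenever $x\notin N\Z^d$.
\end{asst}

\begin{rem*}
In \cite{HKS} it is also assumed that $B$ is sectorial and that the support of $h$ spans $\R^d$. We use neither hypothesis.
\end{rem*}

\subsection{Main result}
Let $\rho_0$ be a non-negative trace class operator on $\ell^2(\Z^d)$ and let $\rho_t=\cu U(t)\rho_0\,\cu U(t)^\dagger$, where $\cu U(t)$ is the propagator of \eqref{eq:SE}. The quasi-momentum density of $\rho_0$ is defined by the Fourier series
\begin{equation}\label{eq:m}
m(\vp) \ = \ \frac{N^d}{(2\pi)^d}\sum_x\e^{\im N\vp\cdot x}f(x),\qquad f(x)=\sum_y\rho_0(y+Nx,y).
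\end{equation}
We will see that $m$ is a non-negative integrable function. Put $\Lambda=\Z^d/N\Z^d$, write $\equiv$ for congruence modulo $N\Z^d$, and define
\[
c(\vp)=\sum_{\zeta\equiv0}h(\zeta)\e^{\im\vp\cdot\zeta},\qquad
g(\vp,\vk)=\sum_{x\in\Lambda\setminus\{0\}}\Big|\sum_{\zeta\equiv x}(\vk\cdot\zeta)h(\zeta)\e^{\im\vp\cdot\zeta}\Big|^2 .
\]
The function $c$ is real and $C^2$. Consider the following conditions on the hopping:
\begin{itemize}
\item[(H1)] $h(\zeta)=0$ for every non-zero $\zeta\in N\Z^d$, that is, $c$ is constant.
\item[(H2)] $g(\vp,\vk)>0$ for all $\vp\in\TN$ and all non-zero $\vk\in\R^d$.
\end{itemize}

\begin{thm}\label{thm:main}
Under Assumptions \ref{a:markov}--\ref{a:period} there are a constant $C$ and a continuous function $\vp\mapsto D(\vp)$, with values in the real symmetric $d\times d$ matrices, such that
\begin{equation}\label{eq:bounds}
\frac{g(\vp,\vk)}{4T\norm{v_0}_\infty^2} \ \le \ \vk\cdot D(\vp)\vk \ \le \ C g(\vp,\vk)
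\end{equation}
and, for all $\rho_0$, $t\ge0$ and $\vk\in\R^d$, as $\tau\to\infty$,
\begin{multline}\label{eq:drift}
\sum_x\e^{-\im\vk\cdot x/\sqrt\tau}\,\Ev{\rho_{\tau t}(x,x)} \\
= \ \int_{\TN}\e^{\im\sqrt\tau\,t\,\vk\cdot\nabla c(\vp)}\,\e^{-t\,\vk\cdot D(\vp)\vk}\,m(\vp)\,\di\vp+o(1).
\end{multline}
In particular, under {\rm(H1)},
\begin{equation}\label{eq:main}
\lim_{\tau\to\infty}\sum_x\e^{-\im\vk\cdot x/\sqrt\tau}\,\Ev{\rho_{\tau t}(x,x)}
\ = \ \int_{\TN}\e^{-t\,\vk\cdot D(\vp)\vk}\,m(\vp)\,\di\vp ,
\end{equation}
and under {\rm(H2)} every $D(\vp)$ is positive definite.

Conversely, if \eqref{eq:main} holds for all $\rho_0$, $t$ and $\vk$ with some continuous, positive definite matrix function in place of $D$, then {\rm(H1)} and {\rm(H2)} hold.
\end{thm}

\begin{rem*}
Theorem 1 of \cite{HKS} asserts \eqref{eq:main}, with $D$ continuous and positive definite, whenever the support of $h$ spans $\R^d$. Suppose in addition that no two points of $\{0\}\cup\operatorname{supp}h$ are congruent, as happens for any finite range $h$ once $N$ is large. Then (H1) holds, and so does (H2), because $g(\vp,\vk)=\sum_\zeta(\vk\cdot\zeta)^2\abs{h(\zeta)}^2$.

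The spanning condition alone gives neither. If $d=1$ and $h$ is the indicator of $\{\pm N\}$, the hopping commutes with the potential, so $\abs{\psi_t}^2$ is the same as for the free, ballistic evolution. If $N=2$ and $h$ is the indicator of the nearest neighbors of $0$, then $g(\vp,\vk)=4\sum_j\vk_j^2\sin^2\vp_j$ and $D(0)=0$. The two conditions enter tacitly in the proof of \cite[Lemma 3]{HKS}: (H1) where the gradient of the hopping term is taken to be off-diagonal, and (H2) where the Hessian of the eigenvalue is taken to be definite.
\end{rem*}

\section{Augmented space analysis}

We first reduce the problem to finite matrices. The Bloch transform
\[
\wt\psi(\vp)(x) \ = \ \Big(\frac N{2\pi}\Big)^{d/2}\sum_{y\equiv x}\e^{\im\vp\cdot y}\psi(y),\qquad x\in\Lambda,
\]
is locally square integrable in $\vp\in\R^d$, and it maps $\ell^2(\Z^d)$ unitarily onto $L^2(\TN;\ell^2(\Lambda))$. It turns the Hamiltonian in \eqref{eq:SE} into the $\Lambda\times\Lambda$ matrix $c(\vp)I+H_\vp(\omega)$, where
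\[
H_\vp(\omega)=K_\vp+V(\omega),\qquad V(\omega)=\operatorname{diag}(v_x(\omega))_{x\in\Lambda},
\]
and
\[
K_\vp(x,x)=0,\qquad K_\vp(x,y)=\sum_{\zeta\equiv x-y}h(\zeta)\e^{\im\vp\cdot\zeta}\quad(x\ne y).
\]
The matrix $K_\vp$ is Hermitian, and it is $C^2$ and periodic in $\vp$. It is also a \emph{circulant}, meaning that its entries depend only on $x-y$. Any two circulants commute.

Let $U_\vp(t)$ be the unitary solution of $\im\partial_tU_\vp(t)=H_\vp(\omega(t))U_\vp(t)$ with $U_\vp(0)=I$, so that $\wt\psi_t(\vp)=\e^{-\im tc(\vp)}U_\vp(t)\wt\psi_0(\vp)$. Multiplying $\psi$ by $\e^{\pm\im\vk\cdot x/2}$ replaces $\wt\psi(\vp)$ by $\wt\psi(\vp_\pm)$, where $\vp_\pm=\vp\pm\vk/2$. Hence
\begin{multline}\label{eq:char}
\sum_x\e^{-\im\vk\cdot x}\,\Ev{\abs{\psi_t(x)}^2}\\
=\int_{\TN}\e^{\im t(c(\vp_+)-c(\vp_-))}
\Big\langle\wt\psi_0(\vp_+),\,\Ev{U_{\vp_+}(t)^\dagger U_{\vp_-}(t)}\wt\psi_0(\vp_-)\Big\rangle_{\ell^2(\Lambda)}\di\vp .
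\end{multline}

To study the expectation in \eqref{eq:char}, we let matrices depend on the state of the process. For functions on $\Omega$ with values in the $\Lambda\times\Lambda$ matrices, constants included, set
\[
\ip{F,G}=\frac1{N^d}\int_\Omega\tr(F^\dagger G)\,\di\mu,\qquad \norm F^2=\ip{F,F}.
\]
Then $\norm I=1$, and $\norm{FX}\le N^{d/2}\norm F\norm X$ for constant $X$. The augmented space is the Hilbert space of covariant functions,
\[
\cu H=\big\{F:\ \norm F<\infty,\ \ F(x,y)\circ\sigma_\xi=F(x+\xi,y+\xi)\text{ for all }x,y,\xi\big\}.
\]
(Taking one column identifies it with the space $L^2(\Lambda\times\Omega)$ of \cite{HKS}.) It contains $K_\vp$ and $V$, and it is stable under $F\mapsto F^\dagger$ and under multiplication by its bounded elements. Let
\[
P_0F=\int_\Omega F\,\di\mu,\qquad P_0^\perp=1-P_0,\qquad \Pi F=\ip{I,F}I .
\]
Thus $P_0$ and $\Pi$ are the orthogonal projections of $\cu H$ onto the constant circulants and onto the multiples of $I$. Both have finite rank.

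By Assumption \ref{a:markov}, $\e^{-tB^\dagger}$ commutes with composition by $\sigma_\xi$. Acting entrywise, it is therefore a strongly continuous semigroup on $\cu H$. On the domain $\cu D\subset\cu H$ of its generator, define
\[
A_\vp F \ = \ B^\dagger F-\im[H_\vp,F].
\]
Then $A_\vp I=0$, and $A_\vp(F^\dagger)=(A_\vp F)^\dagger$ because $B^\dagger$ commutes with complex conjugation. The map $F\mapsto[H_\vp,F]$ is bounded and self-adjoint, so \eqref{eq:gap} gives
\begin{equation}\label{eq:coercive}
\Re\ip{F,A_\vp F} \ \ge \ \frac1T\norm{P_0^\perp F}^2 .
\end{equation}
Since $P_0B^\dagger=0$ and the circulants $P_0H_\vp$ and $P_0F$ commute, we also have
\begin{equation}\label{eq:mean}
P_0A_\vp F \ = \ -\im P_0[H_\vp,P_0^\perp F] \ = \ -\im P_0[V,P_0^\perp F].
\end{equation}
Taking the trace shows that $\Pi A_\vp=0$.

The link with the dynamics is the following version of the Feynman--Kac formula for random evolutions \cite{HP,Pillet}.

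\begin{lem}\label{lem:dynkin}
Fix $\vp,\vq\in\R^d$. Let $\Delta=K_\vq-K_\vp$ and
\[
\Phi_t(F) \ = \ \Ev{U_\vp(t)^\dagger F(\omega(t))U_\vq(t)},\qquad F\in\cu H .
\]
Then $\norm{\Phi_t(F)}\le\norm F$, and for $F\in\cu D$,
\begin{equation}\label{eq:dynkin}
\Phi_t(F) \ = \ P_0F-\int_0^t\Phi_s(A_\vp F+\im F\Delta)\,\di s .
\end{equation}
\end{lem}

\begin{proof}
The bound follows from unitarity and the invariance of $\mu$. The random linear map $W_tX=U_\vp(t)^\dagger XU_\vq(t)$ depends only on the path up to time $t$. It is Lipschitz in $t$, with the bounded derivative
\[
\dot W_tX=\im W_t\big(H_\vp(\omega(t))X-XH_\vq(\omega(t))\big).
\]
Let $Z_t=\int_0^t(B^\dagger F)(\omega(s))\,\di s$. By the Markov property, $M_t=F(\omega(t))+Z_t$ is a martingale, so
\[
\E(W_tM_t)=\E(M_t)+\int_0^t\E(\dot W_sM_t)\,\di s=P_0F+\int_0^t\E(\dot W_sM_s)\,\di s .
\]
Subtract the expectation of $W_tZ_t=\int_0^t(\dot W_sZ_s+W_s\dot Z_s)\,\di s$. This leaves
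\[
\Phi_t(F)=P_0F+\int_0^t\Phi_s(\im H_\vp F-\im FH_\vq-B^\dagger F)\,\di s,
\]
which is \eqref{eq:dynkin} because $H_\vq=H_\vp+\Delta$.
\end{proof}

\section{Inversion of $A_\vp$ and the proof of Theorem \ref{thm:main}}

The only further fact we need about $A_\vp$ is that it can be inverted on the orthogonal complement of $I$.

\begin{lem}\label{lem:inverse}
The operator $A_\vp+\Pi$ has a bounded inverse $R_\vp$, which is norm continuous and uniformly bounded in $\vp$, and
\begin{equation}\label{eq:poisson}
A_\vp R_\vp=1-\Pi .
\end{equation}
If $X$ is a constant, traceless, Hermitian circulant, then $R_\vp X$ is Hermitian and
\begin{equation}\label{eq:lower}
\ip{X,R_\vp X} \ \ge \ \frac{\norm X^2}{4T\norm{v_0}_\infty^2}.
\end{equation}
\end{lem}

\begin{proof}
The operator $A_\vp+P_0$ is a bounded perturbation of $B^\dagger$, and by \eqref{eq:coercive} its real part is at least $\min(1,1/T)$. So $\e^{-t(A_\vp+P_0)}$ decays exponentially and $A_\vp+P_0$ is invertible. Now $A_\vp+\Pi$ differs from it by an operator of finite rank. By the Fredholm alternative, it suffices to show that $A_\vp+\Pi$ is injective.

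Suppose $(A_\vp+\Pi)F=0$. Pairing with $F$ and using \eqref{eq:coercive} gives $P_0^\perp F=0$ and $\Pi F=0$. Thus $F$ is a constant circulant with zero diagonal, and the equation reduces to $[V,F]=0$, that is, to $(v_x-v_y)F(x,y)=0$ almost everywhere. For $x\ne y$ in $\Lambda$ we have $\norm{v_x-v_y}_\infty=\norm{v_{x-y}-v_0}_\infty>0$ by Assumption \ref{a:period}. Hence $F=0$.

The inverse is continuous in $\vp$ because $A_\vq-A_\vp=-\im[K_\vq-K_\vp,\,\cdot\,]$ tends to $0$ in norm as $\vq\to\vp$. It is then uniformly bounded by periodicity. Applying $1-\Pi$ to $(A_\vp+\Pi)R_\vp=1$ gives \eqref{eq:poisson}.

Finally, $u=R_\vp X$ is Hermitian because $A_\vp+\Pi$ commutes with $F\mapsto F^\dagger$, and $A_\vp u=X$ by \eqref{eq:poisson}. So $\ip{X,u}$ is real, and \eqref{eq:coercive} and \eqref{eq:mean} give
\[
\ip{X,u}\ge\frac1T\norm{P_0^\perp u}^2,\qquad
\norm X=\norm{P_0A_\vp u}\le2\norm{v_0}_\infty\norm{P_0^\perp u}.
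\]
Together these prove \eqref{eq:lower}.
\end{proof}

\subsection{An approximate eigenvector}
We can now prove \eqref{eq:introecho}. Below, $C$ denotes constants that do not depend on $\vp$, $\vq$ or $t$.

\begin{lem}\label{lem:echo}
Let $\Delta=K_\vq-K_\vp$ and $\lambda=\ip{\Delta,R_\vp\Delta}$. Then for all $t\ge0$,
\[
\norm{\Ev{U_\vp(t)^\dagger U_\vq(t)}-\e^{-\lambda t}I} \ \le \ C\norm\Delta .
\]
\end{lem}

\begin{proof}
If $\Delta=0$ both sides vanish, so assume $\Delta\ne0$. Set
\[
u=R_\vp\Delta,\qquad w=R_\vp(u\Delta),\qquad F=I-\im u-w\in\cu D .
\]
Since $\Pi\Delta=0$ and $\Pi(u\Delta)=\lambda I$, \eqref{eq:poisson} gives $A_\vp u=\Delta$ and $A_\vp w=u\Delta-\lambda I$. Therefore
\begin{equation}\label{eq:key}
\begin{split}
A_\vp F+\im F\Delta \ &= \ (-\im\Delta-u\Delta+\lambda I)+(\im\Delta+u\Delta-\im w\Delta)\\
&= \ \lambda I-\im w\Delta \ = \ \lambda F+r,
\end{split}
\end{equation}
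where $r=\lambda(I-F)-\im w\Delta$. As $R_\vp$ and $\Delta$ are uniformly bounded,
\[
\norm{F-I}\le C\norm\Delta,\qquad \abs\lambda+\norm w\le C\norm\Delta^2,\qquad \norm r\le C\norm\Delta^3 .
\]
By Lemma \ref{lem:dynkin} and \eqref{eq:key}, $\Phi_t(F)$ is Lipschitz in $t$ and satisfies $\partial_t\Phi_t(F)=-\lambda\Phi_t(F)-\Phi_t(r)$ almost everywhere. Since $\lambda\ge\norm\Delta^2/C$ by \eqref{eq:lower}, integration gives
\[
\norm{\Phi_t(F)-\e^{-\lambda t}P_0F} \ \le \ \int_0^t\e^{-\lambda(t-s)}\norm r\,\di s \ \le \ \frac{\norm r}\lambda \ \le \ C\norm\Delta .
\]
Replacing $F$ by $I$ changes the left hand side by at most $2\norm{F-I}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
With derivatives taken in $\vp$, define
\begin{equation}\label{eq:D}
D_{i,j}(\vp) \ = \ \tfrac12\ip{\partial_iK_\vp,R_\vp\partial_jK_\vp}+\tfrac12\ip{\partial_jK_\vp,R_\vp\partial_iK_\vp}.
\end{equation}
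This matrix is symmetric, and it is real and continuous by Lemma \ref{lem:inverse}. For $X=\vk\cdot\nabla K_\vp$ we have $\vk\cdot D(\vp)\vk=\ip{X,R_\vp X}$ and $\norm X^2=g(\vp,\vk)$. So the same lemma gives \eqref{eq:bounds}.

Now use \eqref{eq:char} with $\vk/\sqrt\tau$ and $\tau t$ in place of $\vk$ and $t$, so that $\vp_\pm=\vp\pm\vk/(2\sqrt\tau)$. Apply Lemma \ref{lem:echo} to the pair $(\vp_+,\vp_-)$. As $\tau\to\infty$ we have $\sqrt\tau\Delta\to-\vk\cdot\nabla K_\vp$ and $R_{\vp_+}\to R_\vp$. Thus $\tau\lambda\to\vk\cdot D(\vp)\vk$, and for every $\vp$,
\[
\Ev{U_{\vp_+}(\tau t)^\dagger U_{\vp_-}(\tau t)} \ \longrightarrow \ \e^{-t\,\vk\cdot D(\vp)\vk}I .
\]
Also $\tau(c(\vp_+)-c(\vp_-))=\sqrt\tau\,\vk\cdot\nabla c(\vp)+o(1)$, since the second order Taylor terms cancel. The expectation above is a contraction on $\ell^2(\Lambda)$ and translation is continuous in $L^2$, so we may replace $\wt\psi_0(\vp_\pm)$ by $\wt\psi_0(\vp)$ in \eqref{eq:char} with an error $o(1)$. Dominated convergence then gives \eqref{eq:drift} for $\rho_0=\psi_0\psi_0^\dagger$, with $m(\vp)=\Vert\wt\psi_0(\vp)\Vert^2_{\ell^2(\Lambda)}$.

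A general $\rho_0$ is a sum $\sum_j\phi_j\phi_j^\dagger$ with $\sum_j\norm{\phi_j}_{\ell^2}^2<\infty$. The error in \eqref{eq:drift} for the $j$th term is at most $2\norm{\phi_j}_{\ell^2}^2$, so we may sum over $j$. This gives \eqref{eq:drift} with the integrable function $m(\vp)=\sum_j\Vert\wt\phi_j(\vp)\Vert^2_{\ell^2(\Lambda)}$. It agrees with \eqref{eq:m}, because by unitarity of the Bloch transform
\[
f(x)=\sum_j\ip{\phi_j,\phi_j(\cdot+Nx)}_{\ell^2}=\int_{\TN}\e^{-\im N\vp\cdot x}m(\vp)\,\di\vp .
\]
The assertions under (H1) and (H2) follow at once from \eqref{eq:drift} and \eqref{eq:bounds}.

For the converse, suppose \eqref{eq:main} holds with a continuous, positive definite $D'$. Since the Bloch transform is onto, every non-negative $m\in L^1(\TN)$ comes from some $\rho_0$. If (H1) fails, then for some $\vk$ the set $\{\vp\in\TN:\vk\cdot\nabla c(\vp)\ne0\}$ has positive measure. Let $m$ be its indicator, and integrate the left hand side of \eqref{eq:drift} over $0\le t\le1$. By \eqref{eq:main} and dominated convergence, the result has a positive limit. By \eqref{eq:drift} the limit is zero, since
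\[
\Big|\int_0^1\e^{(\im\sqrt\tau a-b)t}\,\di t\Big| \ \le \ \min\Big(1,\frac2{\sqrt\tau\abs a}\Big)\qquad(a\in\R\setminus\{0\},\ b\ge0).
\]
This contradiction proves (H1). Hence \eqref{eq:main} holds for both $D$ and $D'$. Varying $m$ shows that $\vk\cdot D(\vp)\vk=\vk\cdot D'(\vp)\vk$ for almost every $\vp$, and so for every $\vp$ by continuity. The upper bound in \eqref{eq:bounds} now gives (H2). \qed

\begin{thebibliography}{99}

\bibitem{AVWW} A.~Ahlbrecht, H.~Vogts, A.~H. Werner, and R.~F. Werner, \emph{Asymptotic evolution of quantum walks with random coin}, J. Math. Phys. \textbf{52} (2011), 042201; arXiv:1009.2019.

\bibitem{AGS} S.~Attal, N.~Guillotin-Plantard, and C.~Sabot, \emph{Central limit theorems for open quantum random walks and quantum measurement records}, Ann. Henri Poincar\'e \textbf{16} (2015); arXiv:1206.1472.

\bibitem{Bri} H.~Bringuier, \emph{Central limit theorem and large deviation principle for continuous time open quantum walks}, Ann. Henri Poincar\'e \textbf{18} (2017); arXiv:1610.01298.

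\bibitem{HJ} E.~Hamza and A.~Joye, \emph{Correlated Markov quantum walks}, Ann. Henri Poincar\'e \textbf{13} (2012); arXiv:1110.4862.

\bibitem{HKS} E.~Hamza, Y.~Kang, and J.~Schenker, \emph{Diffusive propagation of wave packets in a fluctuating periodic potential}, Lett. Math. Phys. \textbf{95} (2011); arXiv:1002.0599. Our references are to the arXiv version of October 2010.

\bibitem{HP} R.~Hersh and G.~Papanicolaou, \emph{Non-commuting random evolutions, and an operator-valued Feynman--Kac formula}, Comm. Pure Appl. Math. \textbf{25} (1972).

\bibitem{KS} Y.~Kang and J.~Schenker, \emph{Diffusion of wave packets in a Markov random potential}, J. Stat. Phys. \textbf{134} (2009); arXiv:0808.2784.

\bibitem{Kurtz} T.~G. Kurtz, \emph{A limit theorem for perturbed operator semigroups with applications to random evolutions}, J. Funct. Anal. \textbf{12} (1973), 55--67.

\bibitem{MS} C.~Musselman and J.~Schenker, \emph{Diffusive scaling for all moments of the Markov Anderson model}, arXiv:1312.2603.

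\bibitem{OE} A.~A. Ovchinnikov and N.~S. Erikhman, \emph{Motion of a quantum particle in a stochastic medium}, Sov. Phys. JETP \textbf{40} (1974), 733--737.

\bibitem{PSV} G.~C. Papanicolaou, D.~Stroock, and S.~R.~S. Varadhan, \emph{Martingale approach to some limit theorems}, Papers from the Duke Turbulence Conference, Duke Univ. Math. Ser., vol.~III, 1977.

\bibitem{Pillet} C.-A. Pillet, \emph{Some results on the quantum dynamics of a particle in a Markovian potential}, Comm. Math. Phys. \textbf{102} (1985), 237--254.

\bibitem{Sch} J.~Schenker, \emph{Diffusion in the mean for an ergodic Schr\"odinger equation perturbed by a fluctuating potential}, Comm. Math. Phys. \textbf{339} (2015); arXiv:1406.4932.

\bibitem{STZ} J.~Schenker, F.~Z. Tilocco, and S.~Zhang, \emph{Diffusion in the mean for a periodic Schr\"odinger equation perturbed by a fluctuating potential}, Comm. Math. Phys. \textbf{377} (2020); arXiv:1901.06598.

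\bibitem{Tch} S.~Tcheremchantsev, \emph{Markovian Anderson model: bounds for the rate of propagation}, Comm. Math. Phys. \textbf{187} (1997), 441--469.

\end{thebibliography}

\end{document}
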